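\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage{tcolorbox}
\usepackage[colorlinks,linkcolor=blue,citecolor=black]{hyperref}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\ListG}{\textsc{List $\Gamma$-Coloring}}
\newcommand{\CostG}{\textsc{Min-Cost $\Gamma$-Coloring}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Coloring with lists and costs on $P_t$-free graphs:\\ two dichotomy theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Max-Weight Independent Set} and \textsc{$3$-Coloring} can be solved in quasi-polynomial time on $P_t$-free graphs for every $t$, whereas \textsc{Odd Cycle Transversal} and \textsc{$4$-Coloring} are \NP-hard for some $t$. We determine which of these two behaviors occurs for every problem in which vertices receive colors from a fixed finite set, each vertex has its own list and costs, and the edges carry hard or soft constraints from a fixed finite collection. Each such problem is either solvable in time $n^{O(\log^2 n)}$ on $P_t$-free graphs for every fixed $t$, or \NP-hard for an explicit $t$. In the second case the Exponential-Time Hypothesis excludes a subexponential-time algorithm. The dividing line is given by a decidable criterion.

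We prove a second dichotomy of the same form for the decision problems with lists but no costs. In particular, we classify the list homomorphism problem and the minimum-cost homomorphism problem for every target digraph. The algorithms extend to graphs of bounded induced-$P_t$-packing treewidth.
\end{abstract}

\section{Introduction}

A graph is \defn{$H$-free} if it has no induced subgraph isomorphic to $H$, and $P_t$ is the path on $t$ vertices. Galby, Lima, Munaro, and Nikabadi~\cite{GLMN} recently determined for which graphs $H$ the problem \textsc{Odd Cycle Transversal} is solvable in quasi-polynomial time on $H$-free graphs, and for which it is \NP-hard. The hard cases include $H=P_6$~\cite{Dab}. Likewise, \textsc{$4$-Coloring} is \NP-hard on $P_7$-free graphs~\cite{Huang}. Yet with one color fewer these problems become \textsc{Max-Weight Independent Set} and \textsc{$3$-Coloring}, which have quasi-polynomial-time algorithms on $P_t$-free graphs for \emph{every} $t$~\cite{GL,PPR}.

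Such results have mostly been obtained one problem at a time. In this paper we ask which problems become tractable when a long induced path is forbidden, and we answer the question for the whole family to which these four problems belong.

Let $D$ be a finite set of \defn{colors}. A \defn{language} on $D$ is a finite set $\Gamma$ of functions $\varphi\colon D\times D\to\mathbb{Q}_{\geq0}\cup\{\infty\}$. We write $R_\varphi$ for the set of ordered pairs on which $\varphi$ is finite. For a fixed language $\Gamma$ we study the following problem.

\begin{tcolorbox}[title=\CostG,colback=blue!3,colframe=blue!25,coltitle=black]
\textbf{Input:} A graph $G$; for every edge $uv$, one or more constraints $(u,v,\varphi)$ or $(v,u,\varphi)$ with $\varphi\in\Gamma$; lists $L(v)\subseteq D$; and costs $w\colon V(G)\times D\to\mathbb{Q}_{\geq0}$.\\
\textbf{Task:} A \defn{solution} is a map $\alpha$ with $\alpha(v)\in L(v)$ for all $v$ whose cost
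\[
\sum_{v}w(v,\alpha(v))+\sum_{(u,v,\varphi)}\varphi(\alpha(u),\alpha(v))
\]
is finite. Find a solution of minimum cost, or report that there is none.
\end{tcolorbox}

\ListG{} only asks whether a solution exists. Running times are given in terms of $n=|V(G)|$ and omit a factor polynomial in the length of the input.

For example, take $D=\{0,\dots,r\}$, forbid the pairs $(i,i)$ with $i\geq1$, and charge each vertex its weight for color $0$. This is \textsc{Max-Weight List $r$-Colorable Induced Subgraph}, the problem studied in~\cite{GLMN}. Functions with finite values give \textsc{Max Cut} and \textsc{Multiway Cut} with a fixed number of terminals. If $\Gamma$ consists of one function, equal to $0$ on the arcs of a digraph $F$ and to $\infty$ elsewhere, we obtain the \defn{list homomorphism} and \defn{minimum-cost homomorphism} problems with target $F$.

On general graphs both problems are classified. The list version is covered by Bulatov's dichotomy for conservative constraint satisfaction problems~\cite{Bul11}, and the cost version by the dichotomies of Takhanov~\cite{Tak} and of Kolmogorov and \v{Z}ivn\'y~\cite{KZ}.

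On $P_t$-free graphs, the general results that we know of concern an undirected target $F$. Groenland et al.~\cite{Gro} gave a subexponential-time algorithm when no two vertices of $F$ have two common neighbors. This condition is tight if arbitrary edge costs are part of the input~\cite{OR20}. The closest work to ours is by Okrasa and Rz\k{a}\.zewski~\cite{OR21}. They proved that the list homomorphism problem for an undirected target is either solvable in quasi-polynomial time on $P_t$-free graphs for all $t$, or \NP-hard for some $t$. Their theorem does not cover costs, directed targets, or several kinds of constraints.

\subsection{Our results}

Throughout the paper, a \defn{polymorphism} is a map $f\colon D^k\to D$ such that $f(x)\in\{x_1,\dots,x_k\}$ for all $x$, and such that for all $\varphi\in\Gamma$ and $x,y\in D^k$,
\[
(x_i,y_i)\in R_\varphi\text{ for all }i\quad\Longrightarrow\quad(f(x),f(y))\in R_\varphi .
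\]
A probability distribution on $k$-ary polymorphisms is \defn{balanced} if, for all $x,y\in D^k$, $a\in D$, and $\varphi\in\Gamma$,
\[
\Pr[f(x)=a]=\frac{|\{i:x_i=a\}|}{k}
\qquad\text{and}\qquad
\mathbb{E}\,\varphi(f(x),f(y))\leq\frac1k\sum_{i=1}^k\varphi(x_i,y_i).
\]
A polymorphism is \defn{balanced} if some balanced distribution gives it positive probability. In the usual terminology, these are the conservative polymorphisms and the support of the conservative fractional polymorphisms.

By a \defn{pair} we mean a two-element subset of $D$. Let $\mathcal{P}$ be a set of polymorphisms. Two pairs $A,B$, possibly equal, are \defn{coupled} by $\mathcal{P}$ if every $k$-ary $f\in\mathcal{P}$ has an index $i$ with $f(x)=x_i$ for all $x\in A^k\cup B^k$. A \defn{shortcut} for $\mathcal{P}$ consists of coupled pairs $A,B$ such that $A\times B\subseteq R_\varphi$ for some $\varphi\in\Gamma$. Informally, $A$ and $B$ can carry the same hard Boolean choice, and yet an edge between them forbids nothing.

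Our main results say that shortcuts are the only source of hardness. We abbreviate the Exponential-Time Hypothesis to ETH.

\begin{theorem}\label{thm:cost}
Let $\Gamma$ be a language on $D$. If there is no shortcut for its balanced polymorphisms, then \CostG{} can be solved in time $n^{O_{\Gamma,t}(\log^2n)}$ on $P_t$-free graphs, for every $t$. Otherwise, on $P_t$-free graphs with $t=5|D|^3+5$, it is \NP-hard and has no $2^{o(n)}$-time algorithm unless ETH fails.
\end{theorem}

\begin{theorem}\label{thm:list}
Let $\Gamma$ be a language on $D$. If there is no shortcut for the set of all its polymorphisms, then \ListG{} can be solved in time $n^{O_{\Gamma,t}(\log^2n)}$ on $P_t$-free graphs, for every $t$. Otherwise, on $P_t$-free graphs with $t=5|D|^3+5$, it is \NP-complete and has no $2^{o(n)}$-time algorithm unless ETH fails.
\end{theorem}

Both criteria are decidable (see Section~\ref{sec:prelim}). Every disjoint union of paths is an induced subgraph of a path, so the theorems also characterize the languages that are tractable on $H$-free graphs for every linear forest $H$.

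For an undirected target the first criterion becomes explicit. A looped vertex counts as its own neighbor, and \defn{twins} are vertices with the same neighborhood.

\begin{theorem}\label{thm:graphs}
Let $F$ be an undirected graph, with loops allowed. Suppose that each component of $F$ is
\begin{enumerate}[(a),nosep]
\item a reflexive proper interval graph or a loopless proper interval bigraph, or
\item a graph in which, after twins are identified, no two vertices have two common neighbors.
\end{enumerate}
Then the minimum-cost homomorphism problem with target $F$ can be solved in time $n^{O_{F,t}(\log^2n)}$ on $P_t$-free graphs, for every $t$. For every other $F$ it is \NP-hard on $P_t$-free graphs for some $t$.
\end{theorem}

For \textsc{Odd Cycle Transversal} the target is a triangle with one loop, which is of neither kind.

Finally, our algorithms work in a wider setting, introduced by Nikabadi and Rz\k{a}\.zewski~\cite{NR}. A tree decomposition has \defn{induced-$P_t$-packing number} at most $k$ if no bag meets $k+1$ induced copies of $P_t$ that are pairwise disjoint and have no edges between them. A $P_t$-free graph has such a decomposition with one bag and $k=0$.

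\begin{theorem}\label{thm:packing}
For fixed $k$ and $t$, the algorithms of Theorems~\ref{thm:cost} and~\ref{thm:list} run in time $n^{O_{\Gamma,k,t}(\log^2n)}$ on graphs given with a tree decomposition of induced-$P_t$-packing number at most $k$.
\end{theorem}

\paragraph{Organization of the paper.}
Section~\ref{sec:overview} outlines the proofs, and Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:branch} contains the branching step used by both algorithms. The algorithms themselves are in Sections~\ref{sec:cost} and~\ref{sec:list}, and the lower bounds in Section~\ref{sec:hard}. We derive Theorem~\ref{thm:graphs} in Section~\ref{sec:graphs} and list open problems in Section~\ref{sec:conclusion}.

\subsection{Technical overview}\label{sec:overview}

The algorithms of~\cite{GL,PPR} branch until the graph falls into small components. We cannot hope for this in general. For instance, if $\Gamma$ consists of all binary Boolean relations, then every \textsc{$2$-Sat} instance can be placed on a complete graph. Instead, we divide the pairs of colors that cause hardness into \defn{types}. If there is no shortcut, branching splits the vertices whose lists contain a given type into small components. These components stay connected through the rest of the graph, and components of different types may overlap. The main work is to show that they can nevertheless be treated separately.

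\paragraph{Costs (Theorem~\ref{thm:cost}).}
Two solutions can exchange their choices of one type on one component without increasing their total cost. Hence an optimum solution of a smaller instance identifies a color that can be deleted from a list. When no hard pair is left, the known polynomial-time algorithm applies. Comparing pairs of colors in this way goes back to~\cite{Tak,KZ}.

\paragraph{Lists (Theorem~\ref{thm:list}).}
Without costs more languages are tractable, and the exchange fails: a local change may force changes far away, as in Horn formulas. We remove these one-way dependencies using an auxiliary instance whose solutions are endomorphisms. This device is due to Mar\'oti~\cite{Mar} and was used for conservative problems by Bulatov~\cite{Bul16}.

Two difficulties arise. First, the auxiliary graph may contain long induced paths. We therefore always branch in the original graph and solve only a promise problem: find a solution of the auxiliary instance, or certify that the \emph{original} instance has none. Second, the structure theorems of~\cite{Bar,Bul16} assume that there are no hard pairs. We adopt their idea of splitting the instance into strands, and prove the two lemmas needed to use it here.

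\paragraph{Hardness.}
We connect gadgets of bounded size through hubs with lists $A$ and $B$, and then join every $A$-hub to every $B$-hub. The new edges destroy the long induced paths and forbid nothing. This idea is standard~\cite{Huang,OR21}. Our algorithms show that it accounts for every hard case.

\section{Preliminaries}\label{sec:prelim}

Fix a language $\Gamma$ on $D$. Let $\mathcal{P}$ be the set of balanced polymorphisms when we consider \CostG, and the set of all polymorphisms when we consider \ListG. For an edge $uv$ of an instance, $R_{uv}$ denotes the set of ordered pairs allowed by all constraints on $uv$. Applying a polymorphism vertex by vertex to solutions gives a solution.

A pair is \defn{hard} if it is coupled with itself. Coupling is an equivalence relation on hard pairs, and its classes are the \defn{types}. For an instance with lists $L$ and a type $\xi$, let
\[
V_\xi(L):=\{v\in V(G): L(v)\text{ contains a pair of type }\xi\}.
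\]
For a component $K$ of $G[V_\xi(L)]$, let $G_K:=G-(V_\xi(L)\setminus K)$. The graph $G_K$ contains all neighbors of $K$.

The set $\mathcal{P}$ is closed under composition; for balanced polymorphisms see~\cite{KO}. A Boolean operation is a projection if every substitution of three variables into it gives a projection. Hence coupling is determined by the ternary members of $\mathcal{P}$. These can be found by enumeration and linear programming, so the existence of a shortcut is decidable.

We use the tractable side of the dichotomies for general graphs in the following form.

\begin{theorem}[\cite{Bul11,KZ,KO,KKR}]\label{thm:base}
If no pair is hard, then \ListG{}, respectively \CostG, can be solved in polynomial time on all graphs.
\end{theorem}

For lists this is Bulatov's theorem. For costs, the hypothesis says that the support clone of $\Gamma$ together with all unary costs is a Taylor clone. This yields a cyclic fractional polymorphism~\cite{KO}, and tractability follows from~\cite{KKR,Bul11}.

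\begin{lemma}\label{lem:base}
For every $\Gamma$, the instances in which no list contains a hard pair can be solved in polynomial time.
\end{lemma}

\begin{proof}
Let $D'$ be the disjoint union of copies of all sets $\Lambda\subseteq D$ that contain no hard pair. For each $\varphi\in\Gamma$ and any two such sets $\Lambda,\Lambda'$, take the function on $D'\times D'$ that equals $\varphi$ on the copy of $\Lambda\times\Lambda'$ and is infinite elsewhere. Our instances are instances over this new language.

Extend each polymorphism of $\Gamma$ to $D'$ as follows. On a tuple inside one copy it acts as before. On every other tuple it returns a uniformly random entry, chosen independently for each tuple. Every extension is a polymorphism, and balanced distributions stay balanced. A pair inside one copy is not hard, by assumption. On a pair meeting two copies, some extension of a binary projection is commutative. So Theorem~\ref{thm:base} applies. A solution is found by fixing the vertices one at a time.
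\end{proof}

We also need the following standard form of Gy\'arf\'as's path argument.

\begin{lemma}[\cite{Gya}; see \cite{GL,PPR}]\label{lem:gyarfas}
For every connected graph $C$ and every vertex $b$ of $C$, there is an induced path $X$ starting at $b$ such that every component of $C-N[X]$ has at most $|V(C)|/2$ vertices.
\end{lemma}

In Sections~\ref{sec:branch}--\ref{sec:list} we assume that there is no shortcut for $\mathcal{P}$. We also assume that $G$ comes with a tree decomposition of induced-$P_t$-packing number at most $k$, a property inherited by induced subgraphs. Thus these sections prove Theorem~\ref{thm:packing} as well. Hidden constants depend on $\Gamma$, $k$, and $t$.

\section{Splitting the hard vertices}\label{sec:branch}

This section contains the only use of induced paths in the algorithms. The first phase of the proof follows the container arguments of~\cite{GLMN,NR}, and the second adapts the potential of Pilipczuk, Pilipczuk, and Rz\k{a}\.zewski~\cite{PPR}.

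\begin{lemma}\label{lem:branch}
Given an instance with lists $L$, one can compute in time $n^{O(\log n)}$ a family of list assignments $L'$, with $L'(v)\subseteq L(v)$ for all $v$, such that:
\begin{enumerate}[(i),nosep]
\item every solution respects some member of the family;
\item for every member $L'$ and every type $\xi$, each component of $G[V_\xi(L')]$ has at most $\frac34|V_\xi(L)|$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (ii) is preserved when lists shrink, so we may treat the types one after another. Fix $\xi$, and put $W:=V_\xi(L)$ and $N:=|W|$. Choose a bag $B$ such that each component of $G-B$ contains at most $N/2$ vertices of $W$. We write $L'$ for the current lists and $F$ for the current graph $G[V_\xi(L')]$.

A \defn{choice} $(z,c)$ consists of a vertex $z$ of $F$ and a color $c\in L'(z)$. Branching on it creates two instances. In the \defn{success} branch, $z$ gets the list $\{c\}$ and its neighbors lose all colors incompatible with $c$. In the other branch, $z$ loses $c$. Instances with an empty list are dropped. Both branches delete a color, so the depth is at most $n|D|$. It therefore suffices to reach (ii) with $O(\log n)$ successes on every root-to-leaf path.

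Give an induced path $P$ of $F$ the weight $\prod_{v\in P}|L'(v)|$. Its weight becomes $0$ if one of its vertices leaves $F$. A choice \defn{damages} $P$ if its success branch shrinks a list on $P$, in which case the weight of $P$ is multiplied by at most $1-1/|D|$. We claim:
\begin{equation}\label{eq:damage}
\text{if $z\in V(F)$ and $P$ meets $N[z]$, then some choice $(z,c)$ damages $P$.}
\end{equation}
This is clear if $z\in P$. Otherwise $z$ has a neighbor $u\in P$. Both $L'(z)$ and $L'(u)$ contain a pair of type $\xi$. As there is no shortcut, $L'(z)\times L'(u)\not\subseteq R_{zu}$, which proves~\eqref{eq:damage}.

\emph{Phase 1.} Suppose that $F$ has an induced $P_t$ meeting $B$. Take a maximal family of such paths that are disjoint and have no edges between them. Their union $X$ has at most $kt$ vertices, and $N[X]$ meets every such path. By~\eqref{eq:damage}, some choice damages at least a $1/(kt|D|)$ fraction of the total weight of these paths, and we branch on it. The total weight is an integer at most $(n|D|)^t$, so it vanishes after $O(\log n)$ successes. From then on, every induced path of $F$ that meets $B$ has fewer than $t$ vertices.

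\emph{Phase 2.} For $x,y\in W$, write $x\sim y$ if $x$ and $y$ lie in a common component of $G-B$. If $x\not\sim y$, let $\mu(x,y)$ be the total weight of the induced $x$--$y$ paths of $F$. All these paths meet $B$, so $\mu(x,y)\leq n^{O(1)}$. Hence
\[
\Phi:=\sum_{x\not\sim y}\log(1+\mu(x,y))=O(N^2\log n).
\]

Suppose that $F$ has a component $C$ with more than $3N/4$ vertices. It meets $B$. Lemma~\ref{lem:gyarfas}, applied from a vertex of $B$, gives a path $X$ with fewer than $t$ vertices. Write $x\approx y$ if $x$ and $y$ lie in a common component of $C-N[X]$. Call $(x,y)\in C\times C$ \defn{separated} if $x\not\sim y$ and $x\not\approx y$.

Choose $x_1,x_2,x_3\in C$ independently and uniformly. With probability at least $\frac13\cdot\frac12$ we have $x_1\not\sim x_2$ and $x_1\not\approx x_3$. In that event one of $(x_1,x_2)$, $(x_1,x_3)$, $(x_2,x_3)$ is separated. Indeed, if the first two are not, then $x_1\approx x_2$ and $x_1\sim x_3$, and the third is separated by transitivity. So there are at least $|C|^2/18\geq N^2/32$ separated $(x,y)$.

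If $(x,y)$ is separated, then $\mu(x,y)\geq1$ and every $x$--$y$ path of $F$ meets $N[X]$. By~\eqref{eq:damage}, one of the at most $t|D|$ choices on $X$ damages at least a $1/(t|D|)$ fraction of $\mu(x,y)$. Some single choice does so for $\Omega(N^2)$ of the separated $(x,y)$, and we branch on it. Its success branch decreases $\Phi$ by $\Omega(N^2)$, and $\Phi$ never increases. Thus (ii) holds after $O(\log n)$ successes.

In both phases a suitable choice is found in polynomial time by trying all of them.
\end{proof}

\section{The algorithm of Theorem~\ref{thm:cost}}\label{sec:cost}

Here $\mathcal{P}$ is the set of balanced polymorphisms. The following lemma allows us to exchange choices of one type between two solutions.

\begin{lemma}\label{lem:exchange}
Let $\varphi\in\Gamma$ and $(a,c),(b,d)\in R_\varphi$, where $a\neq b$ and $c\neq d$. Suppose that
\[
\varphi(a,d)+\varphi(b,c)>\varphi(a,c)+\varphi(b,d).
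\]
If one of the pairs $\{a,b\}$ and $\{c,d\}$ is hard, then they are coupled.
\end{lemma}

\begin{proof}
Take a balanced distribution of arity $m$ and a tuple $x\in\{a,b\}^m$. Obtain $y$ from $x$ by replacing $a$ with $c$ and $b$ with $d$. The events $f(x)=b$ and $f(y)=d$ are equally likely. Hence $(f(x),f(y))$ takes the values $(a,d)$ and $(b,c)$ with the same probability $\varepsilon$. If $\varepsilon>0$, then
\[
\mathbb{E}\,\varphi(f(x),f(y))-\frac1m\sum_i\varphi(x_i,y_i)
=\varepsilon\bigl(\varphi(a,d)+\varphi(b,c)-\varphi(a,c)-\varphi(b,d)\bigr)>0,
\]
a contradiction. So every balanced polymorphism acts on the two pairs as the same Boolean operation.
\end{proof}

The algorithm is recursive. It applies Lemma~\ref{lem:branch}, solves each resulting instance, and returns the best solution found. To solve a resulting instance with lists $L'$, it repeats the following step while some list $L'(v)$ contains a hard pair, say of type $\xi$.

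\begin{quote}
Let $K$ be the component of $G[V_\xi(L')]$ containing $v$, and let $X$ be the union of the pairs of type $\xi$ in $L'(v)$. Recursively solve the instance induced on $G_K$, with the list of $v$ replaced by $X$.

If it has no solution, delete $X$ from $L'(v)$. Otherwise let $\beta$ be an optimum solution, choose $a\in X$ such that $\{a,\beta(v)\}$ has type $\xi$, and delete $a$ from $L'(v)$.
\end{quote}
When no hard pair is left, it applies Lemma~\ref{lem:base}.

\begin{proof}[Proof of the algorithmic part of Theorem~\ref{thm:cost}]
We show that the step preserves the optimum. This is clear if the smaller instance has no solution. Otherwise let $\alpha$ be any solution on $G$ with $\alpha(v)=a$, and put
\[
S:=\{u\in K:\{\alpha(u),\beta(u)\}\text{ is a pair of type }\xi\}.
\]
Then $v\in S$. Exchange the colors of $\alpha$ and $\beta$ on $S$, obtaining $\alpha'$ on $G$ and $\beta'$ on $G_K$. We claim that
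\begin{equation}\label{eq:swap}
\operatorname{cost}(\alpha')+\operatorname{cost}(\beta')\leq\operatorname{cost}(\alpha)+\operatorname{cost}(\beta).
\end{equation}

Only a constraint between some $u\in S$ and some $u'\notin S$ can contribute differently to the two sides. Such a constraint lies in $G_K$. If $\alpha(u')=\beta(u')$, its contribution is unchanged. Otherwise $\{\alpha(u'),\beta(u')\}$ does not have type $\xi$, since that would put $u'$ in $K$ and hence in $S$. By Lemma~\ref{lem:exchange}, the contribution does not increase. This proves~\eqref{eq:swap}.

In particular, $\alpha'$ and $\beta'$ have finite cost. Since $\beta'(v)=a\in X$, the optimality of $\beta$ gives $\operatorname{cost}(\beta')\geq\operatorname{cost}(\beta)$. Therefore $\operatorname{cost}(\alpha')\leq\operatorname{cost}(\alpha)$, and $\alpha'(v)\neq a$, as required.

Every step deletes a color, so each call makes $n^{O(\log n)}$ recursive calls. By Lemma~\ref{lem:branch}(ii), a recursive call multiplies one of the numbers $|V_\xi|$ by at most $3/4$, and it increases none of them. The depth is thus $O(\log n)$, and the running time is $n^{O(\log^2n)}$.
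\end{proof}

\section{The algorithm of Theorem~\ref{thm:list}}\label{sec:list}

Now $\mathcal{P}$ is the set of all polymorphisms, and costs are ignored.

\subsection{Binary polymorphisms}

We start with a standard normalization (see~\cite{Bul11}). Choose a binary polymorphism $f$ that is commutative on as many pairs as possible, and put $s(x,y):=f(f(x,y),f(y,x))$. Write $x\to y$ if $x\neq y$ and $s(x,y)=s(y,x)=y$. A pair that carries no arrow is \defn{flat}. On a flat pair, $s$ is the first projection. Moreover, every binary polymorphism $g$ is a projection on it, since otherwise $g(f(x,y),f(y,x))$ would be commutative on more pairs than $f$.

Put two flat pairs in the same \defn{class} if every binary polymorphism is the same projection on both. The value of a polymorphism on a tuple with two distinct entries is the value of a binary polymorphism obtained by identifying arguments. Hence every polymorphism acts as the same Boolean operation on all pairs of a class. In particular, each type is a class.

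By Post's classification~\cite{Post}, on a flat pair that is not hard some polymorphism acts as the ternary minority operation or as the ternary majority operation. Call a class \defn{affine} if the former occurs.

\begin{lemma}\label{lem:g}
For every class $\tau$ there is a binary polymorphism $g_\tau$ that is the second projection on the pairs of $\tau$ and the first projection on all other flat pairs.
\end{lemma}

\begin{proof}
Start with $g(x,y)=y$. For each flat pair $A\notin\tau$, some binary polymorphism $h$ acts differently on $\tau$ and on $A$. After exchanging its arguments if necessary, $h$ is the second projection on $\tau$ and the first on $A$. Replace $g$ by $h(x,g(x,y))$, and continue with the next pair.
\end{proof}

\subsection{Two structural lemmas}

In this subsection an instance may have any underlying graph. We denote its vertices by $z,z'$ and its lists by $Q_z$.

An \defn{endomorphism} is a family of maps $p_z\colon Q_z\to Q_z$ such that $(p_z,p_{z'})$ maps $R_{zz'}\cap(Q_z\times Q_{z'})$ into itself for every edge $zz'$. It is a \defn{retraction} if each $p_z$ fixes its image pointwise, and then the instance with lists $p_z(Q_z)$ is a \defn{retract}. If some $p_z$ is not injective, then the $|D|!$-th power of $p$ is a retraction onto a proper retract.

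A \defn{consistent family} assigns to every set $U$ of at most three vertices a nonempty set $\rho_U$ of solutions of the instance induced on $U$, such that $\rho_{U'}$ is exactly the restriction of $\rho_U$ whenever $U'\subseteq U$. We use three standard facts~\cite{JCC}.
\begin{itemize}[nosep]
\item In polynomial time one can find the largest consistent family, or determine that none exists.
\item The largest family contains the restrictions of all solutions and is closed under polymorphisms.
\item If a consistent family exists and some polymorphism is a majority operation on every list, then there is a solution.
\end{itemize}

Let $X$ be a nonempty set of tuples closed under $s$, applied coordinatewise. An \defn{ideal} of $X$ is a nonempty set $J\subseteq X$ such that $s(x,y),s(y,x)\in J$ for all $x\in X$ and $y\in J$. Any two ideals intersect, so there is a least one. Under restriction to a set of coordinates, images and preimages of ideals are ideals. Hence restriction maps the least ideal of $X$ onto the least ideal of the restriction of $X$.

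The \defn{top} $T_z$ is the least ideal of $Q_z$. Equivalently, it is the least nonempty subset of $Q_z$ such that $x\to y$ for all $x\in Q_z\setminus T_z$ and $y\in T_z$. The \defn{top instance} has the lists $T_z$. An edge $zz'$ is \defn{tight} if
\[
x\in T_z\iff x'\in T_{z'}\qquad\text{for all }(x,x')\in R_{zz'}\cap(Q_z\times Q_{z'}).
\]
The components of the spanning subgraph of tight edges are the \defn{strands}. Finally, an edge $zz'$ of an instance is \defn{linked} if $R_{zz'}$ forms a connected bipartite graph between disjoint copies of the lists of $z$ and $z'$.

\begin{lemma}\label{lem:top}
If an instance has a consistent family, then so does its top instance. Moreover, every edge that is not tight is linked in the top instance.
\end{lemma}

\begin{proof}
Replace each set in the largest consistent family by its least ideal. This gives a consistent family of the top instance whose set at $z$ is $T_z$. In particular, for every edge $zz'$ the bipartite graph $R:=R_{zz'}\cap(T_z\times T_{z'})$ has no isolated vertices.

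Suppose that $zz'$ is not tight, say $(y,x')\in R_{zz'}$ with $y\in T_z$ and $x'\in Q_{z'}\setminus T_{z'}$. Let $C$ be the set of colors of $T_z$ in the component of $y$ in $R$. Suppose that $e\in T_z\setminus C$, and choose $(e,e')\in R$. Applying $s$ to $(y,x')$ and $(e,e')$ gives $(s(y,e),e')\in R$. Since $y$ is not adjacent to $e'$, we have $s(y,e)=e$.

The maps $u\mapsto s(u,e)$ and $u'\mapsto s(u',e')$ form a homomorphism of $R$ to itself. It sends the component of $y$ into the component of $e$, so $s(u,e)=e$ for all $u\in C$. The same argument with the arguments of $s$ exchanged gives $s(e,u)=e$. Thus $u\to e$ for all $u\in C$ and $e\in T_z\setminus C$. Then $T_z\setminus C$ is an ideal of $Q_z$, contradicting the minimality of $T_z$. So $C=T_z$, and $R$ is connected.
\end{proof}

\begin{lemma}\label{lem:glue}
Consider an instance with a consistent family, in which every pair contained in a list is flat and not hard. Suppose that its vertices are partitioned into parts such that:
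\begin{enumerate}[(i),nosep]
\item for every $z$ and $c\in Q_z$, the instance induced on the part of $z$ has a solution that gives $z$ the color $c$;
\item every edge between different parts is linked.
\end{enumerate}
Then the instance has a solution.
\end{lemma}

\begin{proof}
The hypotheses pass to retracts, so we may assume that there is no proper retract. We first show that no list contains a pair from an affine class.

Suppose that $Q_{z_0}$ contains a pair from an affine class $\tau$. By (i), the part $S$ of $z_0$ has a solution $\beta$ with $\beta(z_0)$ in this pair. Put $p_z(x):=g_\tau(x,\beta(z))$ for $z\in S$, and let $p_z$ be the identity for $z\notin S$. The map $p_{z_0}$ is not injective. We obtain a contradiction by showing that $p$ is an endomorphism.

Only an edge $zz'$ with $z\in S$ and $z'\notin S$ needs checking. Let $R:=R_{zz'}\cap(Q_z\times Q_{z'})$ and $b:=\beta(z)$, and choose $(b,d)\in R$. Call $(u,u')\in R$ \defn{opposed} if
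\[
\{u,b\}\in\tau,\qquad\{u',d\}\in\tau,\qquad(b,u')\notin R,\qquad(u,d)\notin R.
\]
We claim that $(u,u')\in R$ is opposed as soon as one of the first two conditions and one of the last two conditions hold. Either of the last two conditions implies $u\neq b$ and $u'\neq d$. If exactly one of $\{u,b\}$ and $\{u',d\}$ were in $\tau$, then applying $g_\tau$ to $(u,u')$ and $(b,d)$, in both orders, would put both $(b,u')$ and $(u,d)$ in $R$. So both pairs are in $\tau$. If $R$ contained one of $(b,u')$ and $(u,d)$, the minority operation would produce the other. This proves the claim.

If $p$ does not preserve $R$, then there is $(u,u')\in R$ with $\{u,b\}\in\tau$ and $(b,u')\notin R$. By the claim, it is opposed. Again by the claim, every element of $R$ that shares a coordinate with an opposed element is opposed. Since $R$ is connected, $(b,d)$ is opposed, which is absurd.

Hence every class $\tau$ that occurs in a list has a polymorphism $m_\tau$ acting on it as the majority operation. If a ternary polymorphism $m$ acts as majority on some classes, then $g_\tau(m,m_\tau)$ does so on these classes and on $\tau$. So a single polymorphism is a majority operation on every list, and the consistent family yields a solution.
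\end{proof}

\subsection{Lifts and the algorithm}

Let $I$ be an instance on $G$ with lists $L$. A \defn{lift} of $I$ consists of a graph $\widetilde G$, a homomorphism $z\mapsto v(z)$ from $\widetilde G$ to $G$, and maps $\pi_z\colon D\to D$ for $z\in V(\widetilde G)$, such that:
\begin{enumerate}[(L1),nosep]
\item for every edge $zz'$ of $\widetilde G$, the maps $(\pi_z,\pi_{z'})$ send $R_{v(z)v(z')}$ into itself;
\item for every $z$ and every $\Lambda\subseteq D$, each hard pair contained in $\pi_z(\Lambda)$ is contained in $\Lambda$.
\end{enumerate}
We say that $z$ \defn{lies over} $v(z)$. The \defn{lifted instance} $\widetilde I$ has the graph $\widetilde G$ and the lists $Q_z:=\pi_z(L(v(z)))$, and each edge $zz'$ carries the constraints of $v(z)v(z')$. By (L1), a solution $\alpha$ of $I$ gives the solution $z\mapsto\pi_z(\alpha(v(z)))$ of $\widetilde I$.

The \defn{rank} of $\widetilde I$ is the largest size of a subset of some $Q_z$ that has no proper ideal. It does not increase when lists shrink. It is at least $|T_z|$ for every $z$, because an ideal of $T_z$ is an ideal of $Q_z$.

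The \defn{derived lift} has the vertices $(z,x)$ with $x\in T_z$, where $(z,x)$ lies over $v(z)$. Two vertices $(z,x)$ and $(z',x')$ are adjacent if $zz'$ is an edge and $(x,x')\in R_{zz'}$. The maps are $\pi_{(z,x)}(a):=s(x,\pi_z(a))$.

\begin{lemma}\label{lem:derived}
The derived lift is a lift. For every solution $\gamma$ of its lifted instance, the maps $p_z(x):=\gamma(z,x)$ form an endomorphism of the top instance of $\widetilde I$. If $\widetilde I$ has rank at least two, then the derived instance has smaller rank.
\end{lemma}

\begin{proof}
Property (L1) holds because $s$ is a polymorphism. For every $\Lambda\subseteq D$,
\[
s(x,\Lambda)\subseteq\{x\}\cup\{y\in\Lambda:x\to y\}.
\]
Hard pairs are flat, so a hard pair in this set avoids $x$ and lies in $\Lambda$. This gives (L2).

The same inclusion shows that the list of $(z,x)$ is contained in $T_z$. The statement about endomorphisms now follows from the definition of the edges. Finally, a subset of this list that properly contains $\{x\}$ has a proper ideal, obtained by deleting $x$. So its subsets without proper ideals have size at most $\max\{1,|T_z|-1\}$.
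\end{proof}

We now describe a recursive procedure for the following promise problem.
\begin{quote}
Given $I$ and a lift, either return a solution of $\widetilde I$, or correctly report that $I$ has no solution.
\end{quote}
For the identity lift this solves \ListG.

The procedure applies Lemma~\ref{lem:branch} to $I$, and runs the four steps below for each resulting list assignment $L'$. The objects $I$, $\widetilde I$, $Q_z$, and $T_z$ always refer to the current lists $L'$. To \defn{discard} $c$ at $z$ is to delete $\pi_z^{-1}(c)$ from $L'(v(z))$ and restart from Step~1. To \defn{pin} $z$ to $c$ in a recursive call is to intersect the list of $v(z)$ with $\pi_z^{-1}(c)$, for that call only. A run \defn{fails} if a list becomes empty. If all runs fail, the procedure reports that there is no solution.

\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=*]
\item If $\widetilde I$ has no consistent family, the run fails.

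\item For every type $\xi$, every component $K$ of $G[V_\xi(L')]$, every $z$ over $G_K$, and every $c\in Q_z$, make a recursive call on $G_K$ and the part of the lift over $G_K$, with $z$ pinned to $c$. If it reports no solution, discard $c$ at $z$.

\item For every $z$ and every arrow $x\to y$ in $T_z$, make a recursive call on $G$ and the derived lift, with $z$ pinned to $y$. If it reports no solution, discard $y$ at $z$.

\item Compute the retract $\mathcal{E}$ of Lemma~\ref{lem:retract} below, with lists $E_z$. For every $z$ and $c\in E_z$, test by Lemma~\ref{lem:base} whether the restriction of $\mathcal{E}$ to the strand of $\widetilde I$ containing $z$ has a solution that gives $z$ the color $c$. If it has none, discard $c$ at $z$. If all tests succeed, return a solution of $\mathcal{E}$, found by Lemma~\ref{lem:base}.
\end{enumerate}

\begin{lemma}\label{lem:retract}
Suppose that Steps 1--3 are completed without a discard. Then one can compute in polynomial time a retract $\mathcal{E}$ of the top instance of $\widetilde I$ in which every pair contained in a list is flat and not hard.
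\end{lemma}

\begin{proof}
We maintain a retraction $r$ of the top instance onto a retract $\mathcal{E}$ with lists $E_z$, starting with the identity. While $\mathcal{E}$ is not as required, we find an endomorphism of $\mathcal{E}$ that is not injective at some vertex, and pass to a proper retract.

Suppose that $E_z$ contains an arrow $x\to y$. In the corresponding call of Step~3, both $(z,x)$ and $(z,y)$ have the list $\{y\}$. By Lemma~\ref{lem:derived}, the call gave an endomorphism $p$ of the top instance with $p_z(x)=p_z(y)=y$. The restriction of $r\circ p$ to $\mathcal{E}$ is the desired endomorphism.

Now suppose that all pairs in the lists of $\mathcal{E}$ are flat, and that $E_z$ contains a pair $\{c,d\}$ of type $\xi$. By (L2), the vertex $v(z)$ lies in a component $K$ of $G[V_\xi(L')]$. Combine all solutions returned for $\xi$ and $K$ in Step~2 by repeated application of $s$. The result $\gamma$ is a solution over $G_K$. At every vertex, one of the combined solutions takes a value in the top. Since tops are ideals, all values of $\gamma$ lie in the tops.

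Let $\beta_0$ be the solution returned for $z$ and $c$, and put
\[
\beta:=r\bigl(s(\beta_0,r(\gamma))\bigr).
\]
This is a solution of $\mathcal{E}$ over $G_K$. Both $c$ and $r_z(\gamma(z))$ belong to $E_z$, on which $s$ is the first projection. Hence $\beta(z)=c$.

Put $q_{z'}(x):=g_\xi(x,\beta(z'))$ for $z'$ over $G_K$, and let $q_{z'}$ be the identity elsewhere. By (L2), a list $E_{z'}$ contains a pair of type $\xi$ only if $z'$ lies over $V_\xi(L')$. So $q_{z'}$ is the identity on $E_{z'}$ unless $z'$ lies over $K$. Every edge with an end over $K$ lies entirely over $G_K$, and $q$ preserves its relation because $g_\xi$ is a polymorphism. Thus $q$ is an endomorphism of $\mathcal{E}$, and $q_z(c)=q_z(d)=c$.
\end{proof}

\begin{proof}[Proof of the algorithmic part of Theorem~\ref{thm:list}]
We argue by induction on the recursion. Let $\alpha$ be a solution of $I$ that respects the current lists, and let $\widetilde\alpha$ be the corresponding solution of $\widetilde I$. Then the run does not fail in Step~1. The discards in Steps~2 and~3 do not affect $\alpha$, by the correctness of the recursive calls.

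In Step~4, suppose that $\widetilde\alpha(z)=c\in E_z$. Since $c\in T_z$, the definition of tight edges shows that $\widetilde\alpha$ takes its values in the tops on the whole strand of $z$. Applying the retraction gives a solution of $\mathcal{E}$ on this strand in which $z$ has color $c$. Hence $c$ is not discarded. Thus a run fails only if $I$ has no solution respecting its initial lists. By Lemma~\ref{lem:branch}(i), a report that there is no solution is correct.

Suppose that all tests in Step~4 succeed. By Lemma~\ref{lem:top}, the top instance has a consistent family, and all edges between different strands are linked in it. Both properties pass to the retract $\mathcal{E}$. Lemma~\ref{lem:glue}, with the strands as parts, shows that $\mathcal{E}$ has a solution. So the procedure does return a solution of $\widetilde I$.

A run makes at most $n|D|$ discards. A call in Step~2 multiplies some $|V_\xi|$ by at most $3/4$. A call in Step~3 is made only if some top has at least two elements, so it decreases the rank. No call increases the rank or any $|V_\xi|$. The depth is therefore $O(\log n)$, and every lift has at most $|D|^{|D|}n$ vertices. Each call makes $n^{O(\log n)}$ recursive calls, so the total time is $n^{O(\log^2n)}$.
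\end{proof}

\section{The hardness proofs}\label{sec:hard}

We use the indicator instance of~\cite{JCG} and its weighted version from~\cite{KO}.

\begin{proof}[Proof of the hardness parts of Theorems~\ref{thm:cost} and~\ref{thm:list}]
Let $A=\{a_0,a_1\}$ and $B=\{b_0,b_1\}$ be coupled, with $A\times B\subseteq R_\psi$ for some $\psi\in\Gamma$. Name the colors so that $(a_0,a_1)\neq(b_0,b_1)$.

\emph{The gadget.} Its vertex set is $D^3$, and the list of $x$ is $\{x_1,x_2,x_3\}$. It has the constraint $(x,y,\varphi)$ whenever $(x_i,y_i)\in R_\varphi$ for $i=1,2,3$. For $x=y$ this constraint forbids no color in the list, and we treat it as a vertex cost. The solutions of the gadget are exactly the ternary polymorphisms.

For $j\in\{1,2,3\}$, let $\mathbf{a}_j\in A^3$ have $a_1$ in position $j$ and $a_0$ elsewhere, and define $\mathbf{b}_j\in B^3$ in the same way. Note that $\mathbf{a}_1\neq\mathbf{b}_1$. Since $A$ and $B$ are coupled, every ternary $f\in\mathcal{P}$ has an index $i$ such that, for all $j$,
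\begin{equation}\label{eq:state}
f(\mathbf{a}_j)=a_1\iff j=i\iff f(\mathbf{b}_j)=b_1.
\end{equation}

\emph{The reduction.} We reduce from \textsc{Positive $1$-in-$3$-Sat}, which is \NP-complete and, under ETH, has no algorithm subexponential in the number of variables and clauses (see~\cite{IPZ}).
\begin{itemize}[nosep]
\item For each variable $x$, create a vertex $h_x$ with list $A$, called an \defn{$A$-hub}.
\item For each clause, create a copy of the gadget, and call its vertices $\mathbf{b}_1,\mathbf{b}_2,\mathbf{b}_3$ \defn{$B$-hubs}.
\item If $x$ is the $j$-th variable of a clause, create another copy. Identify its vertex $\mathbf{a}_1$ with $h_x$, and its vertex $\mathbf{b}_1$ with the hub $\mathbf{b}_j$ of the clause.
\item Add the constraint $(u,v,\psi)$ for every $A$-hub $u$ and every $B$-hub $v$.
\end{itemize}
The number of vertices is linear in the size of the formula, and the last constraints forbid nothing.

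Suppose that a solution restricts to a member of $\mathcal{P}$ on every copy. Set $x$ true when $h_x$ has color $a_1$. By~\eqref{eq:state}, every clause has exactly one true variable. Conversely, a satisfying assignment gives a solution that is a projection on every copy. This proves the reduction correct for \ListG.

\emph{Induced paths.} Put $q:=|D|^3$. After all hubs are deleted, every component has at most $q$ vertices. An induced path that contains hubs of both kinds has at most two of each, since every $A$-hub is adjacent to every $B$-hub. A path without $B$-hubs has at most one $A$-hub, and a path without $A$-hubs has at most three $B$-hubs. Thus an induced path has at most four hubs, and at most $5q+4$ vertices.

\emph{Costs.} By a \defn{term} of the gadget we mean one of its constraints, or a unit cost for one color at one vertex. For a term $\theta$ and a ternary polymorphism $f$, let $\delta_\theta(f)$ be the value of $\theta$ at $f$ minus its average value at the three projections. A distribution is balanced exactly when $\mathbb{E}\,\delta_\theta(f)\leq0$ for every $\theta$. Apply Farkas' lemma to each $f$ that is not balanced, add the resulting multipliers, and scale. This gives integers $\lambda_\theta\geq0$ such that $\sum_\theta\lambda_\theta\delta_\theta(f)$ is nonnegative for every $f$, and at least $1$ if $f$ is not balanced.

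This sum has average zero over the three projections, so it vanishes on each of them. Hence there is a constant $c$ such that $\sum_\theta\lambda_\theta\theta(f)$ equals $c$ on projections, is at least $c$ always, and is at least $c+1$ if $f$ is not balanced.

Let $m$ be the number of gadget copies. Let $U=O(n^2)$ be an integer bounding the cost of every solution of the instance built above. In every gadget copy, add $(U+1)\lambda_\theta$ further copies of each term $\theta$. The graph does not change. A solution made of projections now costs at most $(U+1)mc+U$. Conversely, a solution of at most this cost is balanced on every copy. So the reduction is also correct for \CostG.
\end{proof}

\section{The proof of Theorem~\ref{thm:graphs}}\label{sec:graphs}

Gutin, Hell, Rafiey, and Yeo~\cite{GHRY} proved that, on general graphs, the minimum-cost homomorphism problem for a connected target is polynomial-time solvable in case (a), and \NP-hard otherwise.

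\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
Each component of the input is mapped to a single component of $F$, so we may assume that $F$ is connected. Case (a) is covered by~\cite{GHRY}. Identifying twins gives an equivalent problem on the same input graph, since each input vertex may use the cheapest available member of a twin class. In case (b) there is then no shortcut, and Theorem~\ref{thm:cost} applies.

In the remaining case we may assume that $F$ has no twins, that the problem is \NP-hard on general graphs, and that $A\times B\subseteq E(F)$ for some pairs $A,B$. We may also assume that $\mathsf{P}\neq\NP$, as otherwise there is nothing to prove.

A \defn{side} is a class of the bipartition if $F$ is bipartite, and $V(F)$ otherwise. A connected input reduces to at most two instances in which every list lies in a side. By Lemma~\ref{lem:base}, some side contains a hard pair, say of type $\xi$. Call a pair inside a side \defn{red} if it has type $\xi$, and \defn{blue} otherwise. It suffices to show that all these pairs are red, for then $A$ and $B$ form a shortcut. Lemma~\ref{lem:exchange} gives, for $a,b$ in the same side:
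\begin{equation}\label{eq:red}
\text{if $e\in N(a)\setminus N(b)$ and $d\in N(b)$, then $\{a,b\}$ and $\{e,d\}$ have the same color.}
\end{equation}

Call a pair \defn{close} if its vertices have a common neighbor. Let $a,a',b$ lie in one side. Suppose that $\{a,b\}$ and $\{a',b\}$ have the same color and $\{a,a'\}$ has the other. We claim that neither $\{a,b\}$ nor $\{a',b\}$ is close. Since there are no twins, we may assume that $N(a)\setminus N(a')\neq\emptyset$. Take any $e\in N(a)\setminus N(a')$ and any $d\in N(a')$. By~\eqref{eq:red}, the pair $\{e,d\}$ has the color of $\{a,a'\}$. Hence $e\notin N(b)$, by~\eqref{eq:red} applied to $b,a'$. Also $d\notin N(b)$, by~\eqref{eq:red} applied to $a,b$. As $e$ and $d$ were arbitrary, $b$ has no neighbor in $N(a)\cup N(a')$, proving the claim.

Consequently, if $\{a,a'\}$ is close, then $\{a,b\}$ and $\{a',b\}$ have the same color for every other $b$ in the side. The close pairs form a connected graph on each side. So all close pairs in a side have the same color. Moving one vertex of an arbitrary pair along a shortest path in this graph shows that all pairs in the side have this color. Finally, by~\eqref{eq:red}, a red pair in one side gives a red pair in the other. Thus all pairs are red.
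\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We classified all problems with binary constraints and lists, with or without costs, according to whether they are solvable in quasi-polynomial time on $P_t$-free graphs for every $t$ or \NP-hard for some $t$. We do not obtain polynomial running times, and we do not determine the least hard $t$ for a given language.

The most interesting remaining question is whether the lists can be dropped. Is every constraint satisfaction problem over a finite domain either solvable in quasi-polynomial time on all classes of $P_t$-free graphs, or \NP-hard on one of them? Our algorithms rely on being able to delete an arbitrary color from a list, so they do not answer this.

Finally, the algorithms use the structure of the input graph only through Lemma~\ref{lem:branch}. Proving that lemma for another hereditary class, such as the graphs without long induced cycles, would extend both algorithms to that class.

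\end{document}
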